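\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\M}{\mathbf M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\bze}{\boldsymbol\zeta}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dd}{\,\mathrm d}

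\title[The periodic orbit formula]{The Periodic Orbit Formula for the 2D Navier--Stokes Equation with Degenerate Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the stationary law of the two dimensional Navier--Stokes equation, forced by white noise on as few as four Fourier modes, is given by a sum over time periodic solutions. A typical record of the force is cut into windows of length $n$, and each window is extended periodically. The resulting $n$-periodic solutions, weighted by $|\det(I-J)|^{-1}$ with $J$ the monodromy operator and averaged over $n^3$ windows, converge almost surely to the stationary law. In particular, the Hannay--Ozorio de Almeida sum rule holds. The viscosity is arbitrary and no hyperbolicity is assumed.

The proof rests on a closing estimate for measures. A finite rank feedback in the Wiener path turns unstable periodic orbits into fixed points of contractions, and its Jacobian cancels the periodic orbit weight. The same estimate, applied to pairs of solutions, controls small determinants and gives a second moment bound linear in the period.
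\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hopf \cite{Hopf} pictured turbulence as a recurrent motion on a finite dimensional set in the phase space of the fluid. Periodic orbit theory \cite{Cv88,GOY,Cv13} turns this picture into a prediction: long time averages should be weighted sums over the unstable periodic solutions. For a map $\Phi$ with physical measure $\mu$, the prediction reads
\begin{align}\label{eq:pot}
 \int\varphi\dd\mu=\lim_{n\to\infty}\sum_{\Phi^n(x)=x}
 \frac{\varphi(x)}{|\det(I-D\Phi^n(x))|}.
\end{align}
The case $\varphi=1$ is the sum rule of Hannay and Ozorio de Almeida \cite{HO}. Formulas of this type are theorems for uniformly hyperbolic attractors \cite{Bowen,Parry}.

Whether periodic orbits describe the statistics of the Navier--Stokes equation in this way is a long standing question. It has been studied numerically since the work of Kawahara and Kida \cite{KK}, especially on the two dimensional torus \cite{CK,PNBK,LB}, and the evidence for the stability weights is inconclusive. To our knowledge, no such formula has been proved for this equation at arbitrary Reynolds number, with either deterministic or random forcing. Katok's closing lemma \cite{Katok} and its Hilbert space version \cite{LY} produce periodic orbits when no Lyapunov exponent vanishes, but they do not control the sum over all of them.

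With random forcing the left side of \eqref{eq:pot} is unambiguous, because the stationary law is unique and mixing \cite{HM06,HM08}. Its sample measures were recently shown to be SRB measures when the top exponent is positive \cite{LLLZ}. On the right side, one uses fixed points of the random solution map. These are the periodic solutions for the periodically repeated force. Such random cycles have been studied in connection with zeta functions \cite{Buzzi}, for interval maps \cite{ST}, and under a spectral gap hypothesis on the transfer operators \cite{NS}; see also the weak noise trace formulas in \cite{CDMV}. These results do not apply to a fluid.

We consider the vorticity equation
\begin{align}\label{eq:sns}
 \dd w=\bigl(\nu\Delta w-(\nabla^\perp\Delta^{-1}w)\cdot\nabla w+f\bigr)\dd t+Q\dd W
\end{align}
on $\T^2$, with any $\nu>0$ and with the finite dimensional noise of \cite{HM08}. Our main result, Theorem \ref{thm:main}, establishes \eqref{eq:pot} for almost every forcing path, with the right side averaged over polynomially many consecutive time windows. Every periodic solution enters the sum, and the weights are neither truncated nor normalised. The randomness of the force is essential to the proof, and the deterministic question remains open. We also do not prove that the total weight of a single window converges; Corollary \ref{cor:single} records what we obtain for one window.

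There are two difficulties. First, the mean of the right side of \eqref{eq:pot} is formally the integral of a transition density along the diagonal. The phase space has no Lebesgue measure, and weak mixing says nothing directly about such a quantity. Second, the weights are unbounded near bifurcations, so the mean could be carried by extremely rare forcing paths.

For the first difficulty we change variables in the Wiener space. We use the compact dense principle of Lian, Liu and Lu \cite{LLL}: if the state derivative is compact and the noise derivative has dense range, then a finite rank shift of the noise makes the state derivative as small as desired on a compact set, and this outweighs the logarithmic growth elsewhere. A related device for bounded noise appears in \cite{KNS}. We apply such shifts around a closed orbit. The orbit becomes the unique local fixed point of a contraction, and the Jacobian of the substitution equals $|\det(I-J)|^{-1}$ up to an exponentially small relative error. The expected weight of the periodic points in a small set is thereby compared with the probability that one trajectory returns to the set. This is a Kac--Rice computation, close in spirit to the Gibbsian reductions of \cite{BKL,EMS}.

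For the second difficulty we apply the same comparison to a solution together with a tangent vector, and to two solutions driven by the same noise. The separation vector is periodic, so it cannot decay quickly most of the time, and its direction therefore often lies in a compact set. Each dyadic scale of separation then contributes a bounded amount to the second moment, as in the transversality method \cite{Kaufman}, and only $O(n)$ scales matter.

This step needs dense range for the pair dynamics, on a set of noise paths that does not depend on the state. For the projective process with noise on every mode, that statement was proved in \cite{LLL} by a pathwise quadratic variation argument; see also \cite{PR}, and \cite{BPS} for Galerkin truncations. We combine that argument with the bracket iteration of \cite{MP,HM11}, and use spatial analyticity to separate the Fourier coefficients. This covers finitely many forced modes and finite separations.

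\section{Preliminaries and main results}

In this section we fix the noise, define the periodic orbit sums, and state the results. The pathwise estimates quoted here are proved in Appendix \ref{app}.

Let $H^s$ be the Sobolev space of real mean zero functions on $\T^2=(\R/2\pi\Z)^2$, with homogeneous norm $\|\cdot\|_s$. Put $H=H^0$ and $|\cdot|=\|\cdot\|_0$. Let $e_k(\xi)=e^{\mathrm ik\cdot\xi}$ and
\begin{align*}
 \cS(u,v)=-(\nabla^\perp\Delta^{-1}u)\cdot\nabla v-(\nabla^\perp\Delta^{-1}v)\cdot\nabla u.
\end{align*}
The nonlinear term in \eqref{eq:sns} is $\frac12\cS(w,w)$, and
\begin{align}\label{eq:c}
 \cS(e_k,e_j)=c(k,j)e_{k+j},\qquad c(k,j)=\det(k,j)\bigl(|j|^{-2}-|k|^{-2}\bigr).
\end{align}
We set $c(k,0)=0$.

Let $\cZ=-\cZ$ be a finite subset of $\Z^2\setminus\{0\}$ and let $W$ be a standard Brownian motion in $\R^{\cZ}$. For each pair $\pm k\in\cZ$, the operator $Q$ sends the two corresponding basis vectors to $q_k\cos k\cdot\xi$ and $q_k\sin k\cdot\xi$, where $q_k>0$. We assume throughout that
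\begin{align}\label{eq:hyp}
 \cZ\text{ generates }\Z^2,\quad \cZ\text{ contains two vectors of different lengths},\quad f\in\Ran Q.
\end{align}
An example is $\cZ=\{\pm(1,0),\pm(1,1)\}$. By \cite[Theorem 1.4]{HM08}, equation \eqref{eq:sns} has a unique stationary law $\mu$, and
\begin{align}\label{eq:mix}
 \operatorname{Law}(w_t)\to\mu\quad\text{weakly as }t\to\infty,\text{ for every }w_0\in H.
\end{align}
The enstrophy balance gives $\int|x|^2\mu(\mathrm dx)<\infty$.

Let $\Omega=C_0([0,1];\R^{\cZ})$, with Wiener measure $\gamma$ and Cameron--Martin space $\cH$. Let $\cH_0\subset\cH$ consist of the polynomial paths. The blocks $\omega_k=W(k+\cdot)-W(k)$ are independent with law $\gamma$. By subtracting $Q\omega$, one solves \eqref{eq:sns} on $[0,1]$ for every initial value $x\in H$ and every $\omega\in\Omega$. We write $\Phi(x,\omega)=w_1$. We use the following standard parabolic facts \cite{KS,Temam,FT}.
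\begin{enumerate}[label=(P\arabic*)]
\item The solution in $C([0,1];H)$ depends continuously on $(x,\omega)$. The map $\Phi:H\times\Omega\to H^3$ is smooth, and both $\Phi$ and $D_x\Phi\in\mathcal L(H,H^3)$ are bounded on bounded sets.
\item For $0<t<1$, the function $w-Q\omega$ and the solutions of the linearised and adjoint equations are $C^1$ in time with values in every $H^s$. The solutions of \eqref{eq:sns} and of its linearisation are real analytic in space for $t>0$.
\item The maps $\Phi(\cdot,\omega)$ and $D_x\Phi(x,\omega)$ are injective.
\end{enumerate}
The singular values of the embedding $H^3\subset H$ are $O(i^{-3/2})$, so $D_x\Phi$ is trace class on $H$.

For $\bo=(\omega_0,\dots,\omega_{n-1})\in\Omega^n$, let $\Per(\bo)$ be the set of fixed points of $\Phi(\cdot,\omega_{n-1})\circ\dots\circ\Phi(\cdot,\omega_0)$. Each $x\in\Per(\bo)$ is the initial value of an $n$-periodic solution $w^x$ for the periodically repeated force. Let $J(x)$ be the derivative of this composition at $x$. Using the Fredholm determinant, define
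\begin{align*}
 \varpi(x)=\frac1{|\det(I-J(x))|},\qquad
 \langle\varphi\rangle_x=\frac1n\int_0^n\varphi(w^x_t)\dd t.
\end{align*}
The $i$-th window of length $n$ is $\bo^{n,i}=(\omega_{in},\dots,\omega_{in+n-1})$, and $\mu(\varphi)=\int\varphi\dd\mu$.

The following theorem is the periodic orbit formula. One may take $N_n=n^3$.

\begin{theorem}\label{thm:main}
Let $\nu>0$ and assume \eqref{eq:hyp}. Let $N_n$ be positive integers with $\sum_nn/N_n<\infty$ and $\log N_n=O(n)$. Almost surely, every set $\Per(\bo^{n,i})$ is finite and nonempty, all the weights are finite, and
\begin{align}\label{eq:main}
 \lim_{n\to\infty}\frac1{N_n}\sum_{i<N_n}\ \sum_{x\in\Per(\bo^{n,i})}
 \frac{\langle\varphi\rangle_x}{|\det(I-J(x))|}=\mu(\varphi)
 \qquad\text{for all }\varphi\in C_b(H).
\end{align}
Moreover, for each $\varphi\in C_b(H)$, almost surely
\begin{align}\label{eq:individual}
 \lim_{n\to\infty}\frac1{N_n}\sum_{i<N_n}\ \sum_{x\in\Per(\bo^{n,i})}
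 \varpi(x)\,\bigl|\langle\varphi\rangle_x-\mu(\varphi)\bigr|=0.
\end{align}
\end{theorem}

Thus almost all of the weight is carried by orbits which individually reproduce the stationary average. For one window we obtain the following, including an exponential bound on the number of periodic solutions.

\begin{corollary}\label{cor:single}
For each $\varphi\in C_b(H)$, the sum $\sum_{x\in\Per(\bo^{n,0})}\varpi(x)|\langle\varphi\rangle_x-\mu(\varphi)|$ tends to zero in probability. There is a deterministic $C$ such that, almost surely, $\#\Per(\bo^{n,0})\le e^{Cn}$ for all large $n$.
\end{corollary}

Both statements follow from moment estimates on a set of typical forcing paths, which we now describe. Let $\Omega_*$ be the set of $\omega\in\Omega$ such that, on every dyadic interval $I$, the sums $\sum_i\delta_i\omega\otimes\delta_i\omega$ over the increments of the successive dyadic partitions converge to $|I|\operatorname{Id}$. This Borel set has full measure, and $\Omega_*+\cH=\Omega_*$.

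\begin{lemma}\label{lem:V}
There are Borel functions $V,V_0:\Omega\to[1,\infty]$ with the following properties. The sets $\{V\le A\}$, $A<\infty$, are compact subsets of $\Omega_*$. One has $\int e^{V_0/8}\dd\gamma<\infty$, and $V(\omega+h)\le V_0(\omega)$ whenever $\|h\|_{\cH}\le1$. Finally, with operator norms taken in $H$,
\begin{align}
 |\Phi(x,\omega)|^2&\le e^{-\nu}|x|^2+CV(\omega),\label{eq:energy}\\
 \|D_x\Phi(x,\omega)\|+\|D_x^2\Phi(x,\omega)\|&\le\exp\bigl(C(|x|^2+V(\omega))\bigr).\label{eq:jets}
\end{align}
\end{lemma}

Fix $R>\int V_0\dd\gamma$; constants below may depend on $R$. Define
\begin{align*}
 G_n=\Bigl\{\bo\in\Omega^n:\sum_{k<n}V(\omega_k)\le Rn\Bigr\},\qquad
 \M_n(F)=\E\Bigl[\mathbf 1_{G_n}\sum_{x\in\Per(\bo)}\varpi(x)F(x,\bo)\Bigr].
\end{align*}
Chebyshev's inequality gives
\begin{align}\label{eq:G}
 \PP(G_n^c)\le e^{-Rn/8}\Bigl(\int e^{V_0/8}\dd\gamma\Bigr)^n.
\end{align}
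Summing \eqref{eq:energy} around a periodic orbit $x_k=w_k^x$ gives a constant $B_R$ such that
\begin{align}\label{eq:apriori}
 \sum_{k<n}\bigl(|x_k|^2+V(\omega_k)\bigr)\le B_Rn
 \qquad\text{for all }\bo\in G_n,\ x\in\Per(\bo).
\end{align}

\begin{theorem}\label{thm:moments}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $l\ge1$ and $\psi\in C_b(H\times\Omega^l)$,
\begin{align*}
 \lim_{n\to\infty}\M_n\bigl(\psi(x,\omega_0,\dots,\omega_{l-1})\bigr)=\int\psi\dd(\mu\otimes\gamma^l).
\end{align*}
\item There is $C$ such that, for all large $n$,
\begin{align*}
 \M_n(\mathbf 1_{\varpi>e^n})\le Cne^{-n},\qquad
 \E\Bigl[\mathbf 1_{G_n}\Bigl(\sum_{x\in\Per(\bo),\ \varpi(x)\le e^n}\varpi(x)\Bigr)^2\Bigr]\le Cn.
\end{align*}
\end{enumerate}
\end{theorem}

\section{The pair dynamics and its dense range}

Here we prove that the noise controls, to first order, both a solution and its separation from a second solution. For $\tau\in\R$, define the smooth map
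\begin{align*}
 \Phi_\tau(x,\rho,\omega)=\Bigl(\Phi(x,\omega),\int_0^1D_x\Phi(x+s\tau\rho,\omega)\rho\dd s\Bigr).
\end{align*}
Its second component is $\tau^{-1}(\Phi(x+\tau\rho,\omega)-\Phi(x,\omega))$ if $\tau\ne0$, and is the tangent dynamics if $\tau=0$.

\subsection{Two separation lemmas}

The first lemma separates the Brownian path from coefficients that are differentiable in time. No adaptedness is involved.

\begin{lemma}\label{lem:qv}
Let $\omega\in\Omega_*$, and let $P(t,\eta)$ be a polynomial in $\eta\in\R^{\cZ}$ with coefficients in $C^1(0,1)$. If $P(t,\omega(t))=0$ for all $t$, then $P\equiv0$.
\end{lemma}

\begin{proof}
We may assume that $P$ is real. On a dyadic interval $I\Subset(0,1)$ with partition points $t_i$ of mesh $2^{-l}$, Taylor's formula gives
\begin{align*}
 \nabla_\eta P(t_i,\omega(t_i))\cdot\delta_i\omega=O\bigl(2^{-l}+|\delta_i\omega|^2\bigr).
\end{align*}
Square, sum over $i$, and let $l\to\infty$. The right side tends to zero. The left side tends to $\int_I|\nabla_\eta P(t,\omega(t))|^2\dd t$, as one sees by approximating the continuous integrand by dyadic step functions. Hence the first derivatives of $P$ in $\eta$ also satisfy the hypothesis. By induction, all derivatives of $P(t,\cdot)$ vanish at $\omega(t)$.
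\end{proof}

The second lemma separates Fourier coefficients. Put $\cS_k=\cS(e_k,\cdot)$ and $\ad_\Delta M=[\Delta,M]$. The $L^2$ pairing is extended bilinearly to complex functions.

\begin{lemma}\label{lem:alg}
Let $\rho,\beta\in H$, with $\rho$ real analytic and nonzero. Suppose that
\begin{align*}
 \bigl\langle\beta,[\ad_\Delta^a\cS_m,\ad_\Delta^b\cS_k]\rho\bigr\rangle=0
 \qquad\text{for all }a,b\ge0,\quad m,k\in\Z^2\setminus\{0\}.
\end{align*}
Then $\beta=0$.
\end{lemma}

\begin{proof}
Fix distinct $i,j\in\Z^2\setminus\{0\}$. Choose $v\in\Z^2$ which is not parallel to $i$, $j$ or $i-j$, and not orthogonal to $i$. For a large integer $N$, put $k=Nv$ and $m=i-j-k$. Since $k$ and $m$ are linearly independent, the affine maps
\begin{align*}
 \Gamma(s)&=\bigl(|s+k+m|^2-|s+k|^2,\ |s+k|^2-|s|^2\bigr),\\
 \Gamma'(s)&=\bigl(|s+m|^2-|s|^2,\ |s+m+k|^2-|s+m|^2\bigr)
\end{align*}
are injective on $\Z^2$. By \eqref{eq:c}, the hypothesis says that all moments of the complex measure
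\begin{align*}
 \sum_s\rho_s\beta_{-s-m-k}\bigl(c(k,s)c(m,s+k)\delta_{\Gamma(s)}-c(m,s)c(k,s+m)\delta_{\Gamma'(s)}\bigr)
\end{align*}
vanish. The Fourier coefficients $\rho_s$ decay exponentially, so this measure has an exponential moment. Its Fourier transform is therefore real analytic with zero Taylor series, and the measure is zero.

Consider its mass at $\Gamma(j)$. There is at most one $s$ with $\Gamma'(s)=\Gamma(j)$. For such an $s$, the second coordinates give $(s-j)\cdot k=-m\cdot k$, whence $|s|\ge|k|-|i-j|-|j|$. Since $c$ grows at most polynomially, it follows that
\begin{align*}
 c(k,j)\,c(m,j+k)\,\rho_j\beta_{-i}=O(e^{-\kappa N})
\end{align*}
for some $\kappa>0$. On the other hand, $|c(k,j)|\asymp N$ and
\begin{align*}
 |c(m,j+k)|=\frac{|\det(m,i)|\,\bigl|2m\cdot i-|i|^2\bigr|}{|m|^2|i-m|^2}\asymp N^{-2}.
\end{align*}
Letting $N\to\infty$ gives $\rho_j\beta_{-i}=0$ for all $i\ne j$. As $\rho$ is real and nonzero, it has two nonzero coefficients $\rho_{\pm j}$. Hence $\beta=0$.
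\end{proof}

\subsection{Dense range on a fixed set of paths}

A periodic point depends on the whole noise path. It is therefore important that the next theorem holds for all states at once.

\begin{theorem}\label{thm:dense}
Let $\omega\in\Omega_*$, $\tau\in\R$, $x\in H$ and $0\ne\rho\in H$. Then $D_\omega\Phi_\tau(x,\rho,\omega)\cH_0$ is dense in $H\times H$. In particular, $D_\omega\Phi(x,\omega)\cH_0$ is dense in $H$.
\end{theorem}

\begin{proof}
After the linear change of coordinates $(x,\rho)\mapsto(x+\tau\rho/2,\rho)$, the map $\Phi_\tau$ is the time one map of $\mathrm dz=\mathsf F(z)\dd t+(Q\dd\omega,0)$, where $z=(w,\rho)$ and
\begin{align*}
 \mathsf F(w,\rho)=\Bigl(\nu\Delta w+\tfrac12\cS(w,w)+\tfrac{\tau^2}8\cS(\rho,\rho)+f,\ \nu\Delta\rho+\cS(w,\rho)\Bigr).
\end{align*}
Let $p_1\in H\times H$ be orthogonal to the range. Let $p_t=(\alpha_t,\beta_t)$ solve $\dot p=-D\mathsf F(z_t)^*p$ with this terminal value. Then $\int_0^1\langle\alpha_t,Q\dot h_t\rangle\dd t=0$ for all $h\in\cH_0$, so $\langle\alpha_t,e_k\rangle=0$ for $k\in\cZ$.

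Consider continuous polynomial vector fields on pairs of smooth complex mean zero functions, with bracket $[X,Y]=DY\,X-DX\,Y$. Let
\begin{align*}
 \mathfrak A=\{Y:\langle p_t,Y(z_t)\rangle=0\text{ for }0<t<1\},\qquad
 \mathfrak N=\{X:[X,\mathfrak A]\subset\mathfrak A\}.
\end{align*}
By the Jacobi identity, $\mathfrak N$ is a Lie algebra. Write $\mathsf E_k$ for the constant field $(e_k,0)$. For $Y\in\mathfrak A$, property (P2) and Lemma \ref{lem:qv} show that
\begin{align*}
 \bigl\langle p_t,Y\bigl(z_t+(Q\eta-Q\omega(t),0)\bigr)\bigr\rangle=0\qquad\text{for all }t,\eta.
\end{align*}
Differentiating in $\eta$ and in $t$, and then putting $\eta=\omega(t)$, we find that $\mathsf E_k\in\mathfrak N$ for $k\in\cZ$ and that $\mathsf F\in\mathfrak N$.

The set of $k$ with $\mathsf E_k\in\mathfrak A\cap\mathfrak N$ thus contains $\cZ$. Since $[\mathsf E_j,[\mathsf E_k,\mathsf F]]=c(k,j)\mathsf E_{k+j}$, it is stable under $k\mapsto k+j$ whenever $j\in\cZ$ and $c(k,j)\ne0$. Under \eqref{eq:hyp}, these steps reach every nonzero lattice point \cite[Proposition 4.4]{HM06}. Therefore $\alpha\equiv0$, and all $\mathsf E_k$ belong to $\mathfrak N$. In particular, membership in $\mathfrak A$ depends only on the second component of a field.

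Let $\mathfrak C$ be the space of continuous operators $M$ on smooth functions such that $\langle\beta_t,M\rho_t\rangle=0$ for $0<t<1$. The field $[\mathsf E_k,\mathsf F]\in\mathfrak A$ has second component $\cS_k\rho$, so $\cS_k\in\mathfrak C$. If $M\in\mathfrak C$, then $[\mathsf F,(0,M\rho)]$ belongs to $\mathfrak A$, and its second component is
\begin{align}\label{eq:second}
 \nu[M,\Delta]\rho+[M,\cS(w,\cdot)]\rho.
\end{align}
A further bracket with $\mathsf E_k$ gives $[M,\cS_k]\in\mathfrak C$ for every $k$. Expanding $w_t$ in its Fourier series, we see that the last term of \eqref{eq:second} is annihilated by $\beta_t$. Hence $[M,\Delta]\in\mathfrak C$ as well.

By the Jacobi identity, $\mathfrak C$ contains all the operators in Lemma \ref{lem:alg}. Since $\rho_t$ is analytic and nonzero by (P2) and (P3), we obtain $\beta_t=0$. Letting $t\to1$ gives $p_1=0$.
\end{proof}

\section{A change of variables for loops}

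This section computes the effect of a finite rank feedback on sums over periodic orbits. We treat two types of system together:
\begin{enumerate}
\item[(B)] the base system, with $E=H$ and $T_k=\Phi$;
\item[(E)] the extended systems, with $E=H\times H$ and $T_k=\Phi_\tau+(0,g_k)$. Here $\tau\in\{0,1\}$, and the $g_k\in H$ are deterministic vectors of which at most one is nonzero.
\end{enumerate}
A \emph{loop} for $\bo\in\Omega^n$ is a sequence $\bz=(z_k)_{k\in\Z/n\Z}$ with $z_{k+1}=T_k(z_k,\omega_k)$. Its weight is
\begin{align*}
 \varpi(\bz)=|\det(I-D_zT_{n-1}\cdots D_zT_0)|^{-1}.
\end{align*}
This is unchanged by rotating the indices. Sums over loops run over those of finite weight. By the implicit function theorem, these lie on countably many smooth graphs over open subsets of $\Omega^n$, so the sums are measurable.

Given bounded finite rank operators $K_k:E\to\cH_0$, put $K\bz=(K_kz_k)_k$. Let $\varpi^K(\bz)$ be defined like $\varpi(\bz)$, with $D_zT_k-D_\omega T_kK_k$ in place of $D_zT_k$. For $h\in\cH_0$, let
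\begin{align*}
 \mathcal E(h,\omega)=\exp\Bigl(\int_0^1\dot h\cdot\mathrm d\omega-\tfrac12\|h\|_{\cH}^2\Bigr),
\end{align*}
where the integral is defined by integration by parts.

The weights transform exactly as a Jacobian does.

\begin{lemma}\label{lem:cv}
Let $F(\bz,\bo)\ge0$ be Borel and vanish unless $\varpi$ and $\varpi^K$ are both finite. Then
\begin{align*}
 \int\sum_{\bz}F(\bz,\bo)\,\varpi(\bz)\,\gamma^n(\mathrm d\bo)
 =\int\sum_{\bz}F(\bz,\bze-K\bz)\,\varpi^K(\bz)\prod_k\mathcal E(K_kz_k,\zeta_k)\,\gamma^n(\mathrm d\bze).
\end{align*}
On the left $\bz$ runs over the loops for $\bo$. On the right it runs over the sequences which are loops for $\bze-K\bz$.
\end{lemma}

\begin{proof}
Let $U=\prod_k\Ran K_k$, and let $U'\subset\Omega^n$ be the common kernel of the Wiener integrals of the elements of $U$. Then $\Omega^n=U\oplus U'$, and $\gamma^n$ is the product of the standard Gaussian measure on $U$ and a measure on $U'$. The paths $\bo$ and $\bze=\bo+K\bz$ have the same $U'$ component, which we fix.

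Write the loop equation as $\bz=\mathbf T(\bz,\bo)$. The operator $D_{\bz}\mathbf T$ on $E^n$ is block cyclic, so $|\det(I-D_{\bz}\mathbf T)|=1/\varpi$. Likewise $|\det(I-D_{\bz}\mathbf T+D_{\bo}\mathbf TK)|=1/\varpi^K$. The solutions at which both determinants are nonzero form a manifold of dimension $\dim U$, on which both $\bo$ and $\bze$ are local coordinates. On it, $\partial\bz/\partial\bo=(I-D_{\bz}\mathbf T)^{-1}D_{\bo}\mathbf T$. Using $\det(I+AB)=\det(I+BA)$, we obtain
\begin{align*}
 \Bigl|\det\frac{\partial\bze}{\partial\bo}\Bigr|
 =\bigl|\det\bigl(I+(I-D_{\bz}\mathbf T)^{-1}D_{\bo}\mathbf TK\bigr)\bigr|=\frac{\varpi}{\varpi^K}.
\end{align*}
The ratio of the Gaussian densities at $\bo$ and at $\bze$ is $\prod_k\mathcal E(K_kz_k,\zeta_k)$. The claim follows from the finite dimensional change of variables formula and integration over $U'$.
\end{proof}

For a lower bound we must know that the restriction $\varpi<\infty$ loses no mass on the right side.

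\begin{lemma}\label{lem:sard}
Consider the base system and fix $K$. For $\gamma^n$-almost every $\bze$, every $\boldsymbol x\in H^n$ which is a loop for $\bze-K\boldsymbol x$ satisfies $\varpi(\boldsymbol x)<\infty$.
\end{lemma}

\begin{proof}
If $\varpi(\boldsymbol x)=\infty$, then $1$ is an eigenvalue of the monodromy operator. Hence there are $\rho_k\ne0$ such that $z_k=(x_k,\rho_k)$ gives a zero of
\begin{align*}
 \mathbf G(\bz,\bze)=\bigl(z_{k+1}-\Phi_0(z_k,\zeta_k-K_kx_k)\bigr)_{k\in\Z/n\Z}.
\end{align*}
The operator $D_{\bz}\mathbf G$ is a compact perturbation of a cyclic shift, so it is Fredholm of index zero. If $\bze\in\Omega_*^n$, then $D_{\bze}\mathbf G\,\cH_0^n$ is dense by Theorem \ref{thm:dense}. Consequently, for some $l$, the derivative of $\mathbf G$ is onto when restricted to $(H\times H)^n\times U_l$, where $U_l\subset\cH_0^n$ consists of the polynomials of degree at most $l$.

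Fix $l$ and restrict $\bze$ to a coset of $U_l$. The zeros with this surjectivity property and with $\boldsymbol\rho\ne0$ form a smooth second countable manifold of dimension $\dim U_l$. Rescaling $\boldsymbol\rho$ preserves the zero set, so every point of the manifold is critical for the projection to $\bze$. By Sard's theorem, the image is Lebesgue null in the coset. The union of these images over the cosets is an analytic set, and it is $\gamma^n$-null by Fubini's theorem. Finally take the union over $l$.
\end{proof}

\section{Closing estimates}

We now choose the feedback so that loops become contracting. We then compare their expected weight with a return probability, and deduce Theorem \ref{thm:moments}(i).

\subsection{A finite family of feedbacks}

In an extended system, separations are measured relative to their size. For $z=(x,\rho)$, let $r(z)=2^{\lfloor\log_2|\rho|\rfloor}$, with $r(z)=1$ if $\rho=0$. Put
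\begin{align*}
 \sigma_z(x',\rho')=(x',\rho'/r(z)),\qquad |v|_z=|\sigma_zv|,\qquad
 a(z,\omega)=|x|^2+\tau|\rho|^2+V(\omega).
\end{align*}
For the base system, $\sigma_z=I$, and all terms and conditions involving $\rho$ are omitted, here and below. If $\rho\ne0$ and $|z'-z|_z\le1/2$, then $r(z')/r(z)\in\{1/2,1,2\}$. Also,
\begin{align}\label{eq:scale}
 \sigma_z\Phi_\tau(\,\cdot\,,\omega)=\Phi_{\tau r(z)}(\sigma_z\,\cdot\,,\omega).
\end{align}
We call $(z,\omega)$ \emph{$A$-good} if $\rho\ne0$, $a(z,\omega)\le A$ and $\|\sigma_zz\|_1\le A$.

The following form of the compact dense principle of \cite{LLL} is uniform in the scale $r$. Its constants do not depend on $n$ or on the $g_k$.

\begin{proposition}\label{prop:select}
Let $A\ge1$ and $0<q<1$. There are $N$, $C_0$, $\delta_0\in(0,1/2]$, and Borel families $K_j(y)$ and $\chi_j(y,\omega)$, indexed by $0\le j\le N$ and $y\in E$, with the following properties.
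\begin{enumerate}[label=\textup{(\roman*)}]
\item The operators $K_j(y):E\to\cH_0$ have finite rank and take countably many values. They satisfy $K_0=0$ and $\|K_j(y)v\|_{C^2}\le C_0|v|_y$.
\item The $\chi_j$ are nonnegative, sum to one, and are $C_0$-Lipschitz in $\omega$. For $j\ge1$, they vanish when $\|\omega\|_\infty>C_0$.
\item Let $z=(x,\rho)$ with $\rho\ne0$, and let $|y-z|_z\le\delta_0$. If $(z,\omega)$ is $A$-good, then $\chi_0(y,\omega)=0$. If $j\ge1$ and $\chi_j(y,\omega)>0$, then the derivative of
\begin{align}\label{eq:step}
 z'\longmapsto T_k\bigl(z',\omega-K_j(y)(z'-z)\bigr),\qquad |z'-z|_z\le\delta_0,
\end{align}
has operator norm at most $q$ and trace norm at most $C_0$ on $(E,|\cdot|_z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat the extended systems; for the base system, omit $t$ and $\theta$. The set
\begin{align*}
 \mathcal C=\{(t,x,\theta,\omega):0\le t\le2A,\ \|(x,\theta)\|_1\le2A,\ |\theta|\ge\tfrac12,\ V(\omega)\le A\}
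\end{align*}
is compact in $\R\times E\times\Omega$. At each of its points, $D_z\Phi_t$ is compact. Approximate it by a finite rank operator, and use Theorem \ref{thm:dense} to approximate the finitely many output vectors by elements of $D_\omega\Phi_t\cH_0$. This gives a finite rank $K$ with $\|D_z\Phi_t-D_\omega\Phi_tK\|<q/2$. By (P1), the inequality persists on a neighbourhood, on which the trace norm is also bounded.

Hence $\mathcal C$ is covered by open balls $B_1,\dots,B_N$, with associated operators $K_1,\dots,K_N$, such that these bounds hold on the tripled balls. Take a Lipschitz partition of unity $\tilde\chi_0,\dots,\tilde\chi_N$ such that $\tilde\chi_0=0$ on $\bigcup_jB_j$, and $\tilde\chi_j$ is supported in the doubled ball $2B_j$ for $j\ge1$. Set
\begin{align*}
 K_j(y)=K_j\sigma_y,\qquad \chi_j(y,\omega)=\tilde\chi_j(\tau r(y),\sigma_yy,\omega).
\end{align*}
Then (i) and (ii) hold.

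If $(z,\omega)$ is $A$-good and $|y-z|_z\le\delta_0$, then $(\tau r(y),\sigma_yz,\omega)\in\mathcal C$ and $|\sigma_y(y-z)|\le2\delta_0$. Thus $\chi_0(y,\omega)=0$ when $\delta_0$ is small. If $j\ge1$ and $\chi_j(y,\omega)>0$, then for small $\delta_0$ the arguments in \eqref{eq:step}, rescaled by $\sigma_y$, stay in $3B_j$. By \eqref{eq:scale}, the required bounds hold for $|\cdot|_y$ with $q/2$. Passing to $|\cdot|_z$ costs a factor of at most two.
\end{proof}

Consider a trajectory $z_{k+1}=T_k(z_k,\omega_k)$ with all $\rho_k\ne0$. Put
\begin{align*}
 a_k=a(z_k,\omega_k),\qquad b_k=a_k+\log^+\frac{|\rho_k|}{|\rho_{k+1}|},\qquad
 L_k=\begin{cases}qe^{C_1b_k},&(z_k,\omega_k)\text{ is $A$-good},\\ e^{C_1b_k},&\text{otherwise}.\end{cases}
\end{align*}
By \eqref{eq:jets} and \eqref{eq:scale}, the derivative of $T_k(\cdot,\omega_k)$ on the ball $|z'-z_k|_{z_k}\le1$ has norm at most $e^{Ca_k}$ for $|\cdot|_{z_k}$. Moreover, $r(z_k)/r(z_{k+1})\le2|\rho_k|/|\rho_{k+1}|$. We can therefore fix $C_1$, independently of $A$ and $q$, so that the following holds.
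\begin{enumerate}
\item[(L)] If $|y-z_k|_{z_k}\le\delta_0$ and $\chi_j(y,\omega_k)>0$, then the map \eqref{eq:step} with $(z,\omega)=(z_k,\omega_k)$ is $L_k$-Lipschitz from $|\cdot|_{z_k}$ to $|\cdot|_{z_{k+1}}$. If in addition $(z_k,\omega_k)$ is $A$-good, its derivative has trace norm at most $C_0L_k/q$ between these norms.
\end{enumerate}
We call the trajectory \emph{contracting at $k$} if $L_k\cdots L_{k+l-1}\le e^{-l}$ for all $l\ge1$. For a loop, the indices are read modulo $n$. Taking $l=1$ shows that $(z_k,\omega_k)$ is then $A$-good.

A loop is \emph{$B$-admissible} if $\sum_ka_k\le Bn$ and, for all $k$, one has $\rho_k\ne0$ and $|g_k|\le|\rho_{k+1}|/2$. Such loops are contracting at most of their indices.

\begin{lemma}\label{lem:pliss}
Given $B$ and $\varepsilon\in(0,1)$, there are $A$ and $q$ such that, for $n\ge8/\varepsilon$, every $B$-admissible loop is contracting at $(1-\varepsilon)n$ or more indices. They may be chosen so that the stationary trajectory of the base system is contracting at $0$ with probability at least $1-\varepsilon$. In addition, $B$-admissible loops satisfy
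\begin{align}\label{eq:osc}
 \sum_k\bigl|\log|\rho_{k+1}|-\log|\rho_k|\bigr|\le C_Bn.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:jets} and admissibility, $|\rho_{k+1}|\le2e^{Ca_k}|\rho_k|$. The increments of $\log|\rho_k|$ sum to zero, so \eqref{eq:osc} follows. Thus $\sum_kb_k\le B'n$ for some $B'$ depending only on $B$. Enlarge $B'$ so that $\E b_0\le B'$ for the two sided stationary trajectory.

Put $A'=16B'/\varepsilon$. If $b_{k-1},b_k\le A'$ and $g_{k-1}=0$, then (P1) gives
\begin{align*}
 \|x_k\|_1\le C_{A'},\qquad \|\rho_k\|_1\le C_{A'}|\rho_{k-1}|\le C_{A'}e^{A'}|\rho_k|.
\end{align*}
So $(z_k,\omega_k)$ is $A$-good, with $A$ depending only on $A'$. The proportion of indices which are not good is at most $\varepsilon/8+1/n\le\varepsilon/4$. The same bound holds for the probability that a given index of the stationary trajectory is not good.

A loop with a uniformly chosen origin is also a stationary sequence. In both cases, the maximal ergodic inequality shows that the following holds with probability at least $1-\varepsilon$. For every $l$, the average of $b_0,\dots,b_{l-1}$ is at most $2B'/\varepsilon$, and at least half of these indices are good. It remains to choose $q$ with $2C_1B'/\varepsilon+\frac12\log q\le-1$.
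\end{proof}

\subsection{Comparison with a reference trajectory}

Fix $A$, $q$ and a point $y\in E$. Given a loop $\bz$ for $\bo$ and a word $\bj\in\{0,\dots,N\}^n$, define recursively
\begin{align}\label{eq:ref}
 y_0=y,\quad h_k=K_{j_k}(y_k)(z_k-y_k),\quad \omega_k'=\omega_k+h_k,\quad y_{k+1}=T_k(y_k,\omega_k').
\end{align}
Since $y_k$ does not depend on $j_k,\dots,j_{n-1}$,
\begin{align}\label{eq:one}
 \sum_{\bj}\prod_k\chi_{j_k}(y_k,\omega_k)=1.
\end{align}
Conversely, start from $\bo'$ and $\bj$. Then $(y_k)$ is the ordinary trajectory from $y$ driven by $\bo'$, and it does not depend on $\bj$. The pairs $(\bz,\bo)$ satisfying \eqref{eq:ref} correspond to the fixed points $z_0$ of
\begin{align*}
 \Psi=\Psi_{n-1}\circ\dots\circ\Psi_0,\qquad
 \Psi_k(z)=T_k\bigl(z,\omega_k'-K_{j_k}(y_k)(z-y_k)\bigr).
\end{align*}

In these variables, Lemma \ref{lem:cv} takes the following form.

\begin{lemma}\label{lem:id}
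Let $F(\bz,\bo,\bj)\ge0$ be Borel and vanish unless $\varpi(\bz)<\infty$ and $\det(I-D\Psi(z_0))\ne0$. Then
\begin{align}\label{eq:id}
 \E\sum_{\bz}\sum_{\bj}F\,\varpi(\bz)\prod_k\chi_{j_k}(y_k,\omega_k)
 =\int\sum_{\bj}\sum_{\Psi(z_0)=z_0}F\,
 \frac{\prod_k\chi_{j_k}(y_k,\omega_k)\mathcal E(h_k,\omega_k')}{|\det(I-D\Psi(z_0))|}\,\gamma^n(\mathrm d\bo').
\end{align}
\end{lemma}

\begin{proof}
Split both sides according to $\bj$ and to the countably many possible values $K_k$ of $K_{j_k}(y_k)$. Apply Lemma \ref{lem:cv} to each term on the left. In the variables $\zeta_k=\omega_k+K_kz_k$, we have $\zeta_k=\omega'_k+K_ky_k$, where $y_k$ depends only on the earlier blocks. Applying the Cameron--Martin theorem one block at a time, we replace $\gamma^n(\mathrm d\bze)$ by $\prod_k\mathcal E(-K_ky_k,\omega_k')\gamma^n(\mathrm d\bo')$. Finally, $\varpi^K=|\det(I-D\Psi(z_0))|^{-1}$ and
\[
 \mathcal E(K_kz_k,\omega_k'+K_ky_k)\,\mathcal E(-K_ky_k,\omega_k')=\mathcal E(h_k,\omega_k').\qedhere
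\]
\end{proof}

If $\delta\le1$ and $|z_k-y_k|_{y_k}\le2\delta e^{-k}$, then
\begin{align}\label{eq:density}
 \bigl|\chi_{j_k}(y_k,\omega_k)\mathcal E(h_k,\omega_k')-\chi_{j_k}(y_k,\omega_k')\bigr|\le C\delta e^{-k}.
\end{align}
Indeed, $h_k=0$ if $j_k=0$. Otherwise $\|h_k\|_{C^2}\le2C_0\delta e^{-k}$, and $\|\omega_k'\|_\infty$ is bounded unless both cutoffs vanish. Constants in the next two propositions may depend on $A$ and $q$, but not on $y$, $\delta$, $n$ or the $g_k$.

We first bound the weight of the loops by a return probability.

\begin{proposition}\label{prop:upper}
Let $\delta\le\delta_0/5$. Let $D\subset E$ be a Borel set such that $\rho\ne0$ and $|z-y|_z\le\delta$ for all $z\in D$. For $n\ge n_0(A,q)$,
\begin{align*}
 \E\sum_{\substack{\bz\text{ contracting at }0\\ z_0\in D}}\varpi(\bz)
 \le(1+C\delta+Ce^{-n})\,\PP\bigl\{|y_n-z|_z\le\delta e^{-n}\text{ for some }z\in D\bigr\},
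\end{align*}
where $(y_k)$ is the trajectory from $y$ driven by independent Wiener blocks.
\end{proposition}

\begin{proof}
Consider a loop in the sum and a word with $\prod_k\chi_{j_k}(y_k,\omega_k)>0$. By \eqref{eq:ref}, $\Psi_k$ is the map \eqref{eq:step} associated with $(z_k,\omega_k)$ and $y_k$. It sends $z_k$ to $z_{k+1}$ and $y_k$ to $y_{k+1}$. Induction with (L) gives
\begin{align*}
 |y_k-z_k|_{z_k}\le\delta L_0\cdots L_{k-1}\le\delta e^{-k},\qquad 0\le k\le n.
\end{align*}
In particular, the event in the statement occurs for $\bo'$. The same induction shows that $\Psi$ is $e^{-n}$-Lipschitz for $|\cdot|_{z_0}$ on the ball $|z-z_0|_{z_0}\le\delta_0$. Since the index $0$ is good, $D\Psi(z_0)$ has trace norm at most $C_0e^{-n}/q$. Thus $\det(I-D\Psi(z_0))=1+O(e^{-n})$.

For $z\in D$, we have $|z-z_0|_{z_0}\le4|z-y|_z+\delta\le\delta_0$, so this ball contains $D$. Hence, for given $\bo'$ and $\bj$, at most one fixed point arises in this way. Insert \eqref{eq:one}, and apply \eqref{eq:id} and \eqref{eq:density}. It remains to note that, for fixed $\bo'$,
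\[
 \sum_{\bj}\prod_k\bigl(\chi_{j_k}(y_k,\omega_k')+C\delta e^{-k}\bigr)
 =\prod_k\bigl(1+(N+1)C\delta e^{-k}\bigr)\le1+C'\delta.\qedhere
\]
\end{proof}

In the opposite direction, a contracting trajectory which returns can be closed. For the base system, let $\mathcal P(y)$ be the event that the trajectory from $y$ is contracting at $0$.

\begin{proposition}\label{prop:lower}
Let $\delta\le\min(\delta_0,1/C_0)$. Let $D\subset H$ be open with diameter at most $\delta$, and let $y\in D$. For every Lipschitz function $\psi:H\times\Omega^l\to[0,1]$,
\begin{align*}
 \liminf_{n\to\infty}\M_n\bigl(\mathbf 1_D(x)\psi\bigr)
 \ge\mu(D)\Bigl(\E\bigl[\mathbf 1_{\mathcal P(y)}\psi(y,\omega_0,\dots,\omega_{l-1})\bigr]-C_\psi\delta\Bigr).
\end{align*}
\end{proposition}

\begin{proof}
Let $(\omega'_k)_{k\ge0}$ be independent Wiener blocks. Let $\mathcal A_n$ be the event that $\mathcal P(y)$ occurs, that $\sum_{k<n}V_0(\omega_k')\le Rn$, and that $\operatorname{dist}(y_n,D^c)>\delta e^{-n}$. On $\mathcal A_n$, take a word with $\prod_k\chi_{j_k}(y_k,\omega_k')>0$, and apply (L) along the trajectory $(y_k,\omega_k')$.

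It follows that $\Psi$ is a contraction on the closed ball $\bar B(y,\delta)$, which it maps into $\bar B(y_n,\delta e^{-n})\subset D\subset\bar B(y,\delta)$. So $\Psi$ has a fixed point $x_0\in D$. It satisfies $|x_k-y_k|\le\delta e^{-k}$ and $\det(I-D\Psi(x_0))=1+O(e^{-n})$. Since $\|h_k\|_{\cH}\le C_0\delta\le1$, the noise $\omega_k=\omega_k'-h_k$ belongs to $G_n$. Moreover, $\varpi(x_0)<\infty$ almost surely. This follows from Lemma \ref{lem:sard}, because only countably many $K$ occur and the substitutions $\bze\mapsto\bo'$ preserve null sets.

Apply \eqref{eq:id} with $F=\mathbf 1_{G_n}\mathbf 1_D\psi$, restricted to the set where both determinants are nonzero. By \eqref{eq:one}, the left side is at most $\M_n(\mathbf 1_D\psi)$. On the right, keep only the fixed points just constructed. By \eqref{eq:density} and
\begin{align*}
 \sum_{\bj}\prod_k\bigl(\chi_{j_k}(y_k,\omega_k')-C\delta e^{-k}\bigr)_+\ge1-C'\delta,
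\end{align*}
we obtain
\begin{align*}
 \M_n(\mathbf 1_D\psi)\ge(1-Ce^{-n})\,\E\bigl[\mathbf 1_{\mathcal A_n}\bigl(\psi(y,\omega'_0,\dots,\omega'_{l-1})-C_\psi\delta\bigr)_+\bigr].
\end{align*}
The condition on $V_0$ has probability tending to one. Furthermore, every bounded random variable $X\ge0$ satisfies
\begin{align*}
 \liminf_n\E\bigl[X\mathbf 1_{\operatorname{dist}(y_n,D^c)>\delta e^{-n}}\bigr]\ge\mu(D)\,\E X.
\end{align*}
If $X$ depends on finitely many blocks, this follows from the Markov property, \eqref{eq:mix}, and Fatou's lemma. The general case follows by approximation in $L^1$. This proves the proposition.
\end{proof}

\subsection{Convergence of the first moment}

Summing the two estimates over small cells identifies the limit of $\M_n$.

\begin{proof}[Proof of Theorem \ref{thm:moments}\textup{(i)}]
Fix $\varepsilon$, and take $A$ and $q$ from Lemma \ref{lem:pliss} with $B=B_R$. By \eqref{eq:apriori}, all loops for $\bo\in G_n$ are admissible. The measure $\gamma^n$, the set $G_n$ and the weights are invariant under rotation of the indices. Therefore
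\begin{align*}
 (1-\varepsilon)\M_n(1)\le\M_n(\mathbf 1_{\text{contracting at }0}).
\end{align*}
A loop which is contracting at $0$ starts in the compact set $\{\|x\|_1\le A\}$. Cover this set by finitely many disjoint Borel sets $D_i$ of diameter at most $\delta$, with $\mu(\partial D_i)=0$. Proposition \ref{prop:upper} and \eqref{eq:mix} give
\begin{align*}
 (1-\varepsilon)\limsup_n\M_n(1)\le(1+C\delta)\sum_i\mu(\overline{D_i})\le1+C\delta.
\end{align*}
Letting $\delta\to0$ and then $\varepsilon\to0$ yields $\limsup_n\M_n(1)\le1$.

Next let $\psi$ be Lipschitz with values in $[0,1]$. Choose finitely many disjoint open sets $D_i$ of diameter at most $\delta$, each of positive measure, with total measure at least $1-\varepsilon$. In each $D_i$, choose a point $y$ at which $\E[\mathbf 1_{\mathcal P(y)}\psi(y,\cdot)]$ is at least its $\mu$-average over $D_i$. Proposition \ref{prop:lower} and Lemma \ref{lem:pliss} give
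\begin{align*}
 \liminf_n\M_n(\psi)\ge\int\psi\dd(\mu\otimes\gamma^l)-2\varepsilon-C_\psi\delta.
\end{align*}
Again let $\delta\to0$ and then $\varepsilon\to0$. Applying the result also to $1-\psi$, and using the bound on the total mass, we obtain convergence for all bounded Lipschitz functions. This implies weak convergence.
\end{proof}

\section{The second moment and the periodic orbit formula}

In this section we apply the upper closing estimate to the extended systems. The tangent system controls large weights, and the system with $\tau=1$ controls pairs of distinct orbits. The main theorem then follows from the independence of the windows.

\subsection{Loops of the extended systems}

Each dyadic scale of the second component contributes a bounded amount.

\begin{lemma}\label{lem:ext}
For every $B$ there are $C$ and $n_0$ such that, for every extended system, every $s\in\R$ and every $n\ge n_0$,
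\begin{align*}
 \E\sum_{\substack{\bz\ B\text{-admissible}\\ |\log|\rho_0|-s|\le n}}\varpi(\bz)\le Cn.
\end{align*}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:pliss} with $\varepsilon=1/2$. The left side is at most $(2/n)\sum_kS_k$, where $S_k$ is the same expectation restricted to loops which are contracting at $k$. By \eqref{eq:osc}, the scale $r(z_k)$ of such a loop belongs to a deterministic set of $O(n)$ values. For each value $r$, the point $z_k$ lies in
\begin{align*}
 \{z:\rho\ne0,\ r(z)=r,\ \|\sigma_zz\|_1\le A\}.
\end{align*}
Since $H^1\subset H$ is compact, this set can be divided into Borel pieces of $|\cdot|_z$-diameter at most $\delta_0/5$, whose number is bounded independently of $r$. Rotating the indices by $k$ gives another extended system. Proposition \ref{prop:upper} then bounds the contribution of each piece by a constant. Hence $S_k\le Cn$.
\end{proof}

\subsection{Small determinants}

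Parabolic smoothing shows that only boundedly many Floquet multipliers matter.

\begin{lemma}\label{lem:spec}
There are $C$ and $r_0$ such that, for $n\ge2$, $\bo\in G_n$ and $x\in\Per(\bo)$ with $\varpi(x)<\infty$,
\begin{align}\label{eq:res}
 \varpi(x)\ge e^{-Cn},\qquad \|(I-J(x))^{-1}\|\le e^{Cn}\varpi(x).
\end{align}
If $\varpi(x)>2$, then $J(x)$ has an eigenvalue $\lambda\in\mathbb C$ with $|1-\lambda|\le(2/\varpi(x))^{1/r_0}$.
\end{lemma}

\begin{proof}
Write $J=J_{n-1}\cdots J_0$, with $J_k=D_x\Phi(x_k,\omega_k)$. By \eqref{eq:apriori}, at least $n/2$ indices satisfy $a_k\le2B_R$. For these, $J_k:H\to H^3$ is uniformly bounded, so the exterior powers satisfy $\|\Lambda^rJ_k\|\le C^r(r!)^{-3/2}$. For the other indices, use $\|\Lambda^rJ_k\|\le e^{Cra_k}$. This gives $\|\Lambda^rJ\|^{1/r}\le(Cr^{-3/4})^n$.

By Weyl's inequality, the singular values $s_r$ and the eigenvalues $\lambda_r$ of $J$, ordered by decreasing modulus, both have modulus at most $(Cr^{-3/4})^n$. Hence $\prod_r(1+s_r)\le e^{Cn}$, and $\sum_{r>r_0}|\lambda_r|\le1/2$ for a fixed $r_0$. Both $|\det(I-J)|$ and $|\det(I-J)|\,\|(I-J)^{-1}\|$ are at most $\prod_r(1+s_r)$; see \cite[Chapters IV and V]{GK}. This proves \eqref{eq:res}. Finally, $\prod_{r\le r_0}|1-\lambda_r|\le2/\varpi(x)$.
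\end{proof}

A multiplier near $1$ produces a large periodic response of the tangent equation to a unit impulse. This lets us count orbits with the square of their weight.

\begin{proposition}\label{prop:diag}
There is $C$ such that, for all large $n$ and all integers $l\ge1$,
\begin{align*}
 \M_n\bigl(\varpi\mathbf 1_{\varpi\le e^{ln}}\bigr)\le Cln.
\end{align*}
\end{proposition}

\begin{proof}
Let $(v_i)$ be the real orthonormal Fourier basis, ordered by frequency. Let $J^{(k)}$ be the monodromy operator based at time $k$. We claim that there are $W_0$ and $i_0$, independent of $n$, with the following property. If $\bo\in G_n$ and $W_0<\varpi(x)<\infty$, then at least $n/2$ indices $k$ satisfy
\begin{align}\label{eq:claim}
 \max_{i\le i_0}|(I-J^{(k)})^{-1}v_i|\ge2.
\end{align}

Take $\lambda$ from Lemma \ref{lem:spec}; we may assume $|\lambda|\ge1/2$. Choose a complex $\beta_n\ne0$ with $J^*\beta_n=\lambda\beta_n$, where $*$ denotes the transpose, and put $\beta_k=J_k^*\beta_{k+1}$. Then $\beta_0=\lambda\beta_n$ and $(J^{(k)})^*\beta_k=\lambda\beta_k$ for every $k$. The numbers $\log(|\beta_k|/|\beta_{k+1}|)$ are at most $Ca_k$, and their sum is at least $-1$. By \eqref{eq:apriori}, their negative parts have sum $O(n)$. Thus, for at least $n/2$ indices, both $a_k\le C$ and $|\beta_{k+1}|\le C|\beta_k|$. For such an index, (P1) gives
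\begin{align*}
 |\beta_{k+1}|\le C|J_k^*\beta_{k+1}|\le C'\|\beta_{k+1}\|_{-3}.
\end{align*}
Hence $|\langle\beta_{k+1},v_i\rangle|\ge\kappa|\beta_{k+1}|$ for some $i\le i_0$, where $i_0$ and $\kappa>0$ depend only on $C'$. The vector $\rho=(I-J^{(k+1)})^{-1}v_i$ satisfies $(1-\lambda)\langle\beta_{k+1},\rho\rangle=\langle\beta_{k+1},v_i\rangle$. So $|\rho|\ge\kappa/|1-\lambda|\ge2$ if $W_0$ is large. This proves the claim.

Orbits with $\varpi\le W_0$ contribute at most $W_0\M_n(1)\le C$. By the claim and rotation invariance, the others contribute at most twice the contribution of the orbits satisfying \eqref{eq:claim} with $k=0$. It therefore suffices to treat, for a fixed $i\le i_0$, the orbits for which $\rho_0=(I-J)^{-1}v_i$ has norm at least $2$.

Put $\rho_k=J_{k-1}\cdots J_0\rho_0$ for $0<k<n$. Since $J\rho_0+v_i=\rho_0$, the sequence $(x_k,\rho_k)$ is a loop of the extended system with $\tau=0$ and $g_{n-1}=v_i$. It is $B_R$-admissible by (P3) and \eqref{eq:apriori}. Its monodromy operator is block triangular with both diagonal blocks equal to $J$, so its weight is $\varpi(x)^2$. If $\varpi(x)\le e^{ln}$, then $0\le\log|\rho_0|\le(l+C)n$ by \eqref{eq:res}. Applying Lemma \ref{lem:ext} to $O(l)$ values of $s$ completes the proof.
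\end{proof}

It remains to add the pairs of distinct orbits.

\begin{proof}[Proof of Theorem \ref{thm:moments}\textup{(ii)}]
By Proposition \ref{prop:diag},
\begin{align*}
 \M_n(\mathbf 1_{\varpi>e^n})\le\sum_{l\ge1}e^{-ln}\,\M_n\bigl(\varpi\mathbf 1_{\varpi\le e^{(l+1)n}}\bigr)\le Cne^{-n}.
\end{align*}
For the second bound, expand the square. The diagonal terms contribute at most $Cn$, by the same proposition with $l=1$.

Let $x\ne x'$ be periodic points for $\bo\in G_n$ with weights at most $e^n$, and put $\rho_k=x_k'-x_k$. Then $(x_k,\rho_k)$ is a $5B_R$-admissible loop of the extended system with $\tau=1$ and $g=0$. This system is linearly conjugate to $\Phi\times\Phi$, so the loop has weight $\varpi(x)\varpi(x')$. By \eqref{eq:jets} and \eqref{eq:apriori},
\begin{align*}
 |\rho_k|\le e^{Cn}|\rho_0|,\qquad |\rho_{k+1}-J_k\rho_k|\le e^{Cn}|\rho_k|^2,\qquad \|J_{n-1}\cdots J_k\|\le e^{Cn}.
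\end{align*}
Since $\rho_n=\rho_0$, this gives $|(I-J(x))\rho_0|\le e^{C'n}|\rho_0|^2$. Together with \eqref{eq:res}, it yields $|\rho_0|\ge e^{-C''n}$. Also $|\rho_0|^2\le4B_Rn$. Thus $\log|\rho_0|$ lies in a fixed interval of length $O(n)$, and Lemma \ref{lem:ext} bounds the off diagonal terms by $Cn$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Almost surely, $V(\omega_k)<\infty$ for all $k$. By \eqref{eq:energy} and (P1), the solution map over a window sends a large ball compactly into itself, and its fixed point set is compact. This set is nonempty by Schauder's theorem. By Lemma \ref{lem:sard} with $K=0$, almost surely all fixed points have finite weight. They are then isolated, and hence finite in number.

Fix $\varphi\in C_b(H)$, and let $\varphi_l(x,\omega_0,\dots,\omega_{l-1})=l^{-1}\int_0^l\varphi(w_t)\dd t$. This function is bounded and continuous. For a periodic orbit, $\langle\varphi\rangle_x$ is the average of $\varphi_l$ over the $n$ rotations. Rotation invariance and Theorem \ref{thm:moments}(i) therefore give
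\begin{align*}
 \limsup_n\M_n\bigl(|\langle\varphi\rangle-\mu(\varphi)|\bigr)\le\int|\varphi_l-\mu(\varphi)|\dd(\mu\otimes\gamma^l).
\end{align*}
The right side tends to zero as $l\to\infty$, by the ergodic theorem. Since $\M_n(1)\to1$,
\begin{align}\label{eq:means}
 \M_n\bigl(|\langle\varphi\rangle-\mu(\varphi)|\bigr)\to0,\qquad \M_n(\langle\varphi\rangle)\to\mu(\varphi).
\end{align}

By \eqref{eq:G}, we may choose $R$ so large that $\sum_nN_n\PP(G_n^c)<\infty$. Then, almost surely, all windows $\bo^{n,i}$ with $i<N_n$ belong to $G_n$ when $n$ is large. Let $F$ be either $\langle\varphi\rangle_x$ or $|\langle\varphi\rangle_x-\mu(\varphi)|$. Write
\begin{align*}
 \frac1{N_n}\sum_{i<N_n}\mathbf 1_{G_n}(\bo^{n,i})\sum_{x\in\Per(\bo^{n,i})}\varpi(x)F=X_n+Y_n,
\end{align*}
where $X_n$ collects the orbits with $\varpi\le e^n$. The windows of a given length are independent, so Theorem \ref{thm:moments}(ii) gives
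\begin{align*}
 \E|Y_n|\le C_\varphi ne^{-n},\qquad \operatorname{Var}X_n\le C_\varphi\,n/N_n.
\end{align*}
Both bounds are summable. Hence $Y_n\to0$ and $X_n-\E X_n\to0$ almost surely. Since $\E X_n=\M_n(F)-\E Y_n$, the limits \eqref{eq:means} prove \eqref{eq:main} and \eqref{eq:individual} for this $\varphi$.

The average in \eqref{eq:main} is the integral of $\varphi$ against a finite positive measure on $H$. Taking a countable convergence determining family which contains the constant $1$, we obtain \eqref{eq:main} for all $\varphi$ on one event of probability one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
Choose $R$ so that $\sum_n\PP(G_n^c)<\infty$. The first assertion follows from \eqref{eq:means} and Markov's inequality. By \eqref{eq:res}, we have $\E[\mathbf 1_{G_n}\#\Per(\bo)]\le e^{Cn}\M_n(1)$. The second assertion follows from Markov's inequality and the Borel--Cantelli lemma.
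\end{proof}

\appendix

\section{Pathwise energy and derivative estimates}\label{app}

Periodic solutions are not adapted, so It\^o's formula does not provide their energy bounds. This appendix obtains the bounds from the cost of approximating the Brownian path by a Cameron--Martin path.

\begin{proof}[Proof of Lemma \ref{lem:V}]
For a small $\eta>0$ to be fixed below, put
\begin{align*}
 \ell(\omega)=\inf\{\|h\|_{\cH}:h(1)=\omega(1),\ \|\omega-h\|_\infty<\eta\}.
\end{align*}
This function is finite and upper semicontinuous, and $|\ell(\omega+h)-\ell(\omega)|\le\|h\|_{\cH}$. Gaussian concentration \cite[Section 4.5]{Bog} gives $\gamma(\ell^2>i)\le Ce^{-i/4}$. By inner regularity, there are increasing compact sets $\mathcal K_i\subset\Omega_*\cap\{\ell^2\le i\}$ with $\gamma(\mathcal K_i^c)\le2Ce^{-i/4}$. Let $\mathcal B$ be the closed unit ball of $\cH$, which is compact in $\Omega$. Define
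\begin{align*}
 V_0(\omega)=\inf\{i\ge1:\omega\in\mathcal K_i\},\qquad V(\omega)=\inf\{i\ge1:\omega\in\mathcal K_i+\mathcal B\}.
\end{align*}
The stated compactness, integrability and shift properties follow at once, and $\ell^2\le4V$.

Take $h$ as in the definition of $\ell$, and put $u=Q(\omega-h)$ and $v=w-u$. Then $u$ vanishes at times $0$ and $1$, and
\begin{align*}
 \partial_tv=\nu\Delta v+\tfrac12\cS(v,v)+\cS(u,v)+\bigl(\nu\Delta u+\tfrac12\cS(u,u)+f+Q\dot h\bigr).
\end{align*}
We have $\langle\cS(v,v),v\rangle=0$ and $|\langle\cS(u,v),v\rangle|\le C\eta|v|^2$. For $\eta$ small in terms of $\nu$ and $Q$, this gives
\begin{align*}
 \frac{\mathrm d}{\mathrm dt}|v|^2+\nu\|v\|_1^2\le C(1+|\dot h|^2).
\end{align*}
Integrating and taking the infimum over $h$ proves \eqref{eq:energy}, together with
\begin{align}\label{eq:diss}
 \int_0^1\|w\|_1^2\dd t\le C\bigl(|x|^2+V(\omega)\bigr).
\end{align}

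Writing $\cS$ in divergence form gives $\|\cS(u,v)\|_{-1}\le C\|u\|_1|v|$ for all $u\in H^1$ and $v\in H$. Hence any solution of $\partial_t\rho=\nu\Delta\rho+\cS(w,\rho)+g$ satisfies
\begin{align*}
 \frac{\mathrm d}{\mathrm dt}|\rho|^2+\nu\|\rho\|_1^2\le C\|w\|_1^2|\rho|^2+C\|g\|_{-1}^2.
\end{align*}
With $g=0$, Gronwall's lemma and \eqref{eq:diss} bound the first variations in $C([0,1];H)\cap L^2(0,1;H^1)$. The second variation has zero initial value and source $g=\cS(\rho^1,\rho^2)$, where $\rho^1$ and $\rho^2$ are first variations. A second application of the inequality proves \eqref{eq:jets}.
\end{proof}

\end{document}
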